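\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{introcorollary}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbf F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\numberwithin{equation}{section}

\title[Completing symplectic partial spreads]{Completing symplectic partial spreads of small deficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 51E23; Secondary 51E14, 51E21, 51A50}
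\keywords{Symplectic polar space, partial spread, deficiency, blocking set, R\'edei polynomial}

\begin{document}

\begin{abstract}
Let $q$ be a power of an odd prime $p$. We prove that a partial spread of the symplectic polar space $W(2n-1,q)$ of deficiency at most $q/p$ lies in a unique spread. For even $q$ the same holds when the deficiency is less than $q/2$. Over all non-prime fields of odd order, and in every rank, this settles the extension problem for the small deficiencies considered by Govaerts, Storme and Van Maldeghem.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Let $V$ be a vector space of dimension $2n\geq4$ over $\F_q$ with a non-degenerate alternating form. Its totally isotropic subspaces form the polar space $W(2n-1,q)$ of rank $n$, and those of dimension $n$ are called \emph{generators}. A \emph{partial spread} is a set $\cS$ of generators, any two of which meet trivially. Its \emph{deficiency} is
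\[
 \delta=q^n+1-|\cS|,
\]
and $\cS$ is a \emph{spread} if $\delta=0$. Spreads exist for all $n$ and $q$. They give rise to translation planes and to complete sets of mutually unbiased bases~\cite{CCKS}.

The extension problem asks when a partial spread of small deficiency lies in a spread. Suppose that $q>2$, and let $q+\varepsilon$ be the least size of a set of points of $\mathrm{PG}(2,q)$ that meets every line and contains none. When $q$ is a square, $\varepsilon=\sqrt q+1$~\cite{Bruen}. Govaerts and Storme~\cite{GS1} showed that, if $\delta<\varepsilon$, the points missed by $\cS$ fill $\delta$ subspaces of dimension $n$. The consequences for polar spaces were studied by Govaerts, Storme and Van Maldeghem~\cite{GSV}.

In the symplectic case the missing subspaces need not be generators: they may come in pairs $U,U^\perp$ of non-degenerate subspaces. Such pairs cannot occur for odd $n$. For even $n$ and odd $q$, this description shows only that a maximal partial spread with $\delta<\varepsilon$ has even deficiency. For square $q$ the description extends somewhat beyond $\varepsilon$~\cite{GS2}, but it then allows Baer subgeometries as well.

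Much attention has gone to the first undecided case, $n=\delta=2$. De Beule and G\'acs~\cite{DG} proved, in the dual language of the quadric $Q(4,q)$, that extension is always possible there when $q$ is odd and not prime. The closely related problem on sharply transitive subsets of $\mathrm{SL}_2(q)$ was recently solved for all $q$ by Bamberg and Mattheus~\cite{BM}. Our main result treats all ranks, and its bound is linear in $q$ in each fixed characteristic.

\begin{maintheorem}\label{thm:A}
Let $q$ be a power of a prime $p$, let $n\geq2$, and let $\cS$ be a partial spread of $W(2n-1,q)$ of deficiency $\delta$. If
\begin{equation}\label{eq:range}
 \delta\leq q/p\qquad\text{and}\qquad \delta<q/2,
\end{equation}
then $\cS$ lies in a unique spread of $W(2n-1,q)$.
\end{maintheorem}

The second inequality matters only for $p=2$. In that case stronger bounds are available through quadrics when $n=2$~\cite{BDS}, and when $n$ is odd and $q$ is large~\cite{BeM}.

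The proof encodes the uncovered vectors as the roots $t_1,\ldots,t_\delta$ of a polynomial whose coefficients depend on two vector variables $X,Y$. In characteristic $p$, differentiation treats $t^{pi+1}$ as a constant multiple of $t$. A Vandermonde determinant then transfers the symmetry of the matrices representing $\cS$ to each matrix
\[
 \bigl(\partial^2t_j/\partial X_a\,\partial Y_b\bigr)_{a,b}.
\]
We combine this symmetry with an argument on plane blocking sets to find first uncovered lines, and then an uncovered generator.

The use of a polynomial whose roots are the missing elements follows Sz\H onyi~\cite{Szonyi1996}, and power sums were applied to the case $n=\delta=2$ in~\cite{DG}. The decomposition of the R\'edei polynomial of a blocking set is the method of Blokhuis~\cite{Blokhuis} and Sz\H onyi~\cite{Szonyi1997}. We prove the statements we need, and use no classification of blocking sets.

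\begin{introcorollary}
If $q$ is odd and not prime, every partial spread of $W(2n-1,q)$ of deficiency less than $\varepsilon$ lies in a spread.
\end{introcorollary}

\begin{introcorollary}
Suppose that $\delta\geq0$ satisfies \eqref{eq:range}. Every set of $q^n-\delta$ symmetric $n\times n$ matrices over $\F_q$ with non-singular pairwise differences lies in a unique such set of size $q^n$.
\end{introcorollary}

Theorem~\ref{thm:A} can reach far beyond the first corollary. For $q=3^{2k}$, the condition $\delta<\varepsilon$ means $\delta\leq3^k$, whereas \eqref{eq:range} means $\delta\leq3^{2k-1}$. In rank two and for odd $q$, our bound is within a factor $p$ of the truth (Remark~\ref{rem:sharp}).

For an odd prime $q$ the theorem covers only $\delta\leq1$. This is best possible for $n=2$ and $q\in\{3,5,7,11\}$. We do not settle the extension problem over prime fields in even rank.

Section~\ref{sec:prelim} contains the counting formula for uncovered points, reduces Theorem~\ref{thm:A} to the existence of one uncovered generator, and derives the corollaries. The polynomial and its symmetry are the subject of Section~\ref{sec:polynomial}. Section~\ref{sec:plane} proves two lemmas on the projective plane, and Section~\ref{sec:generator} constructs the generator.

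\section{Preliminaries and reduction}\label{sec:prelim}

\subsection{Notation}
Dimensions are vector space dimensions. Points and lines are subspaces of dimensions one and two, and $\theta_m=(q^m-1)/(q-1)$ is the number of points in dimension $m$. Thus $\theta_{a+b}=\theta_a+q^a\theta_b$.

Fix a partial spread $\cS$ of deficiency $\delta$. A \emph{hole} is a non-zero vector that belongs to no member of $\cS$. For a subspace $U$, let $w(U)$ be the number of points of $U$ spanned by holes. We call $U$ \emph{covered} if $w(U)=0$, and \emph{uncovered} if all its non-zero vectors are holes.

We use two standard facts about polynomials over $\F_q$ in $m$ variables. A polynomial of degree less than $q$ in each variable that vanishes on $\F_q^m$ is zero. If $f\neq0$ has total degree $d<q$, then
\begin{equation}\label{eq:SZ}
 |\{y\in\F_q^m:f(y)\neq0\}|\geq(q-d)q^{m-1}.
\end{equation}
We also note that, for $\delta\geq1$, condition \eqref{eq:range} implies
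\begin{equation}\label{eq:exponents}
 \delta\leq p(\delta-1)+1\leq q-2.
\end{equation}

\subsection{Counting holes}
The following formula expresses the familiar fact that the holes form a tight set in the sense of~\cite{BKLP}.

\begin{lemma}\label{lem:count}
If $U$ is a subspace of dimension $k\leq n$, then
\[
 w(U^\perp)=\delta\,\theta_{n-k}+q^{n-k}w(U).
\]
\end{lemma}

\begin{proof}
For a generator $L$ we have $(L\cap U^\perp)^\perp=L+U$, and hence $\dim(L\cap U^\perp)=n-k+\dim(L\cap U)$. Summing over $L\in\cS$, we find that $U^\perp$ has
\[
 |\cS|\,\theta_{n-k}+q^{n-k}\bigl(\theta_k-w(U)\bigr)
\]
covered points. Its total number of points is $\theta_{2n-k}=(q^n+1)\theta_{n-k}+q^{n-k}\theta_k$. Subtraction gives the result.
\end{proof}

\begin{corollary}\label{cor:count}
Suppose that $\delta\leq q$.
\begin{enumerate}
\item Every covered totally isotropic subspace of dimension $n-1$ lies in a covered generator.
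\item Every line $E$ with $w(E)>\delta$ is uncovered.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $U$ be as in (1). Then $w(U^\perp)=\delta$, and each hole in $U^\perp$ lies in just one of the $q+1$ generators through $U$. One of these generators therefore contains no hole.

For (2), suppose that $E$ meets some $L\in\cS$ non-trivially. Then $E+L\subseteq U^\perp$ for a hyperplane $U$ of $L$, so $w(E)\leq w(U^\perp)=\delta$.
\end{proof}

A covered generator need not belong to $\cS$. This freedom will be needed in Section~\ref{sec:generator}.

\subsection{Proof of Theorem~\ref{thm:A}}
The theorem follows from the next statement, whose proof occupies Sections~\ref{sec:polynomial}--\ref{sec:generator}.

\begin{proposition}\label{prop:generator}
If $\delta\geq1$ satisfies \eqref{eq:range}, there is an uncovered generator.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Adjoining an uncovered generator lowers the deficiency by one and preserves \eqref{eq:range}. By induction there are generators $L_1,\ldots,L_\delta$ that complete $\cS$ to a spread. Any generator that is uncovered for $\cS$ lies in $L_1\cup\cdots\cup L_\delta$. A vector space over $\F_q$ is not a union of $q$ or fewer proper subspaces, so this generator is one of the $L_i$. Hence the completion is unique.
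\end{proof}

\subsection{Consequences of Theorem~\ref{thm:A}}\label{subsec:consequences}
Given a generator $B$, we can identify $V$ with $\F_q^n\times\F_q^n$ so that $B=0\times\F_q^n$ and the form is
\begin{equation}\label{eq:form}
 \bigl[(x,u),(y,v)\bigr]=x\cdot v-y\cdot u.
\end{equation}
We call these \emph{coordinates adapted to $B$}. The generators meeting $B$ trivially are the graphs $\{(x,Mx):x\in\F_q^n\}$ of the symmetric matrices $M$.

\begin{corollary}
If $q$ is odd and not prime, every partial spread of $W(2n-1,q)$ of deficiency less than $\varepsilon$ lies in a spread.
\end{corollary}

\begin{proof}
The graph of the trace map $\F_q\to\F_p$ determines $q/p+1$ directions, namely the slopes $0$ and $1/x$ with $\operatorname{Tr}(x)=1$. Together with the corresponding points at infinity, it meets every line of $\mathrm{PG}(2,q)$. This set contains no line because $q\neq p$. Thus $\varepsilon\leq q/p+1$, and Theorem~\ref{thm:A} applies.
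\end{proof}

\begin{corollary}
Suppose that $\delta\geq0$ satisfies \eqref{eq:range}. Every set of $q^n-\delta$ symmetric $n\times n$ matrices over $\F_q$ with non-singular pairwise differences lies in a unique such set of size $q^n$.
\end{corollary}

\begin{proof}
Two graphs meet trivially exactly when the difference of the matrices is non-singular. Apply Theorem~\ref{thm:A} to the partial spread formed by the graphs and $B$.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $n=2$ and let $q$ be odd. Take a spread and a generator $L$ outside it, and replace the $q+1$ members that meet $L$ by $L$ itself. The resulting partial spread has deficiency $q$, and an uncovered generator must meet all the deleted members.

Write three deleted members as $B$ and the graphs of $0$ and $M$. Their common transversals are the lines $\langle(x,0),(0,Mx)\rangle$. Such a line is a generator only if $x\cdot Mx=0$, which holds for at most two points $\langle x\rangle$. Since $L$ is one of these transversals, at most one generator can be added. So Theorem~\ref{thm:A} fails for $\delta=q$.

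For $q\in\{3,5,7,11\}$ it already fails for $\delta=2$. In these cases $\mathrm{SL}_2(q)$ has a subgroup that is regular on the non-zero vectors; see~\cite{BM}. Give the two summands of $\F_q^2\oplus\F_q^2$ opposite alternating forms. The graphs of the elements of the subgroup form a partial spread whose holes fill the two summands, and neither summand is a generator.
\end{remark}

For the rest of the paper, $\delta\geq1$ satisfies \eqref{eq:range}.

\section{The polynomial of the holes}\label{sec:polynomial}

In this section $B$ is any covered generator, and we use coordinates adapted to $B$. For $x\neq0$ put
\[
 H(x)=\{u\in\F_q^n:(x,u)\text{ is a hole}\}.
\]
The subspace $\langle x\rangle\times\F_q^n$ is the orthogonal complement of a hyperplane of $B$. Hence $|H(x)|=\delta$ by Lemma~\ref{lem:count}.

\subsection{Construction of the polynomial}
Let $\cM$ be the set of symmetric matrices whose graphs belong to $\cS$. Let $X$ and $Y$ be vectors of $n$ indeterminates each.

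\begin{lemma}\label{lem:F}
There is a polynomial
\[
 F(T,X,Y)=\sum_{k=0}^{\delta}c_k(X,Y)\,T^{\delta-k}
\]
over $\F_q$, with $c_0=1$ and $c_k$ homogeneous of degree $k$ in each of $X$ and $Y$, such that for all non-zero $x,y\in\F_q^n$,
\begin{align}
 F(T,x,Y)&=\prod_{u\in H(x)}(T-Y\cdot u),\label{eq:split-x}\\
 F(T,X,y)&=\prod_{v\in H(y)}(T-X\cdot v).\label{eq:split-y}
\end{align}
Moreover,
\begin{equation}\label{eq:inverse}
 \Bigl(\sum_{k=0}^{\delta}c_kz^k\Bigr)\prod_{M\in\cM}(1-z\,Y\cdot MX)\equiv1\pmod{z^{q-1}}.
\end{equation}
\end{lemma}

\begin{proof}
Define $c_k\in\F_q[X,Y]$ for every $k\geq0$ by
\[
 \sum_{k\geq0}c_kz^k=\prod_{M\in\cM}(1-z\,Y\cdot MX)^{-1}.
\]
These polynomials have the stated degrees. As the matrices are symmetric, $c_k(X,Y)=c_k(Y,X)$.

Fix $x,y\in\F_q^n$ with $x\neq0$. On an affine line of $\F_q^n$, the function $u\mapsto y\cdot u$ is either a constant $a$ or a bijection onto $\F_q$. The product of the factors $1-z\,y\cdot u$ over the line is accordingly $1-a^qz^q$ or $1-z^{q-1}$. Thus the product over any coset of a non-zero subspace is $1$ modulo $z^{q-1}$.

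If $L\in\cS$ meets $B$ non-trivially, the set $\{u:(x,u)\in L\}$ is empty or is such a coset. These sets, the vectors $Mx$ with $M\in\cM$, and $H(x)$ partition $\F_q^n$, which is itself such a coset. Therefore
\begin{equation}\label{eq:congruence}
 \sum_{k\geq0}c_k(x,y)z^k\equiv\prod_{u\in H(x)}(1-z\,y\cdot u)\pmod{z^{q-1}}.
\end{equation}

For $\delta<k\leq q-2$, it follows that $c_k$ vanishes on $\F_q^n\times\F_q^n$, the case $x=0$ being clear. Hence $c_k=0$, which proves \eqref{eq:inverse}. For $k\leq\delta\leq q-2$, the coefficients of $z^k$ in \eqref{eq:congruence} have degree less than $q$ in $y$, so they agree as polynomials. This gives \eqref{eq:split-x}. The symmetry of the $c_k$ then gives \eqref{eq:split-y}.
\end{proof}

\subsection{The rational map attached to a hole}

\begin{definition}
For a hole $h=(x,u)$, define
\begin{align*}
 \Delta_h(Y)&=\frac{\partial F}{\partial T}(Y\cdot u,x,Y)
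   =\prod_{u'\in H(x)\setminus\{u\}}Y\cdot(u-u'),\\
 N_h(Y)&=-(\nabla_XF)(Y\cdot u,x,Y),
\end{align*}
and put
\[
 g_h(Y)=\frac{N_h(Y)}{\Delta_h(Y)},\qquad
 \Gamma_h(Y)=\bigl(\Delta_h(Y)\,Y,\;N_h(Y)\bigr).
\]
\end{definition}

Here $\Delta_h$ is a non-zero form of degree $\delta-1$, and the entries of $N_h$ and $\Gamma_h$ are forms of degree $\delta$. In particular $g_h$ is homogeneous of degree one. Since $F$ is homogeneous in $(T,X)$ and vanishes at $(Y\cdot u,x,Y)$, Euler's identity gives
\begin{equation}\label{eq:orthogonal}
 x\cdot g_h(Y)=Y\cdot u.
\end{equation}
Equivalently, $[h,\Gamma_h(Y)]=0$.

\begin{lemma}\label{lem:values}
Let $h=(x,u)$ be a hole and let $0\neq y\in\F_q^n$. At least one hole of the form $(y,v)$ is orthogonal to $h$.
\begin{enumerate}
\item If there is exactly one, say $h'=(y,v)$, then $\Delta_h(y)\neq0$, $g_h(y)=v$ and $\Delta_{h'}(x)\neq0$.
\item If there are several, then $\Delta_h(y)=0$ and $N_h(y)=0$.
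\end{enumerate}
\end{lemma}

\begin{proof}
For $v\in H(y)$ put $e_v=y\cdot u-x\cdot v$. Then $e_v=0$ exactly when $(y,v)$ is orthogonal to $h$. By \eqref{eq:split-x} and \eqref{eq:split-y}, we have $\prod_ve_v=F(y\cdot u,x,y)=0$. Differentiating \eqref{eq:split-y} gives
\[
 \Delta_h(y)=\sum_{v}\prod_{v'\neq v}e_{v'},\qquad
 N_h(y)=\sum_{v}\Bigl(\prod_{v'\neq v}e_{v'}\Bigr)v.
\]
If several $e_v$ vanish, so does every term. If only one does, then $\Delta_h(y)=\prod_{v'\neq v}e_{v'}\neq0$ and $N_h(y)=\Delta_h(y)v$. In that case $e_{v'}=x\cdot(v-v')$, so $\Delta_{h'}(x)=\Delta_h(y)$.
\end{proof}

The next lemma is the only place where we use the bound $\delta\leq q/p$. Write $D_x=\sum_ax_a\,\partial/\partial Y_a$ for the derivative in the direction $x$.

\begin{lemma}\label{lem:symmetric}
For every hole $h=(x,u)$, the Jacobian matrix of $g_h$ is symmetric, and $D_xg_h=u$.
\end{lemma}

\begin{proof}
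We work in the complete local domain
\[
 R=\F_q(Y)[[X_1-x_1,\ldots,X_n-x_n]],
\]
on which the derivations $\partial/\partial X_a$ and $\partial/\partial Y_b$ act and commute. By \eqref{eq:split-x}, the reduction of $F$ has $\delta$ distinct roots in the residue field $\F_q(Y)$. Hensel's lemma gives distinct elements $t_1,\ldots,t_\delta\in R$ with $F=\prod_j(T-t_j)$. Number them so that $t_1$ has constant term $Y\cdot u$. Differentiating the equation $F(t_1,X,Y)=0$ shows that
\begin{equation}\label{eq:expansion}
 (\nabla_Xt_1)\big|_{X=x}=g_h(Y).
\end{equation}

The logarithmic derivative of \eqref{eq:inverse} with respect to $z$ yields
\begin{equation}\label{eq:powersums}
 \sum_{j=1}^{\delta}t_j^k+\sum_{M\in\cM}(Y\cdot MX)^k=0\qquad(1\leq k\leq q-2).
\end{equation}
Fix $a,b$ and consider the operator
\[
 \mathcal D=\frac{\partial^2}{\partial X_a\,\partial Y_b}-\frac{\partial^2}{\partial X_b\,\partial Y_a}.
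\]
Derivations annihilate $p$th powers, so $\mathcal D(t^{pi+1})=t^{pi}\,\mathcal Dt$ for all $t\in R$. Also $\mathcal D(Y\cdot MX)=M_{ba}-M_{ab}=0$ for $M\in\cM$. By \eqref{eq:exponents}, we may take $k=pi+1$ in \eqref{eq:powersums} for $0\leq i<\delta$. Applying $\mathcal D$, we obtain
\[
 \sum_{j=1}^{\delta}(t_j^p)^i\,\mathcal Dt_j=0\qquad(0\leq i<\delta).
\]
The determinant of this system is $\prod_{j<j'}(t_{j'}-t_j)^p\neq0$. Hence $\mathcal Dt_1=0$. Setting $X=x$ and using \eqref{eq:expansion}, we see that the Jacobian matrix $J$ of $g_h$ is symmetric.

Finally, differentiating \eqref{eq:orthogonal} gives $J^{\mathsf T}x=u$. Thus $D_xg_h=Jx=u$.
\end{proof}

\section{Blocking multisets in the plane}\label{sec:plane}

In this section $\cB$ is a multiset of $q+\delta$ points of $\mathrm{PG}(2,q)$ that meets every line. We represent points by vectors $P=(P_1,P_2,P_3)$ and lines by vectors $\ell=(\ell_1,\ell_2,\ell_3)$, with incidence given by $\ell\cdot P=0$. A line is \emph{tangent at $P$} if $P$ is its only point in $\cB$ and $P$ has multiplicity one. The lines through a point outside $\cB$ show that $\cB$ has at least $q+1$ distinct points.

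\begin{lemma}\label{lem:tangent}
There is a triple $U=(U_1,U_2,U_3)$ of forms of degree $\delta$ in $\ell$ with the following property. For $0\neq\ell\in\F_q^3$, the vector $U(\ell)$ is a non-zero multiple of $P$ if $\ell$ is tangent at $P$, and is zero if $\ell$ is not a tangent.
\end{lemma}

\begin{proof}
The R\'edei polynomial $\rho(\ell)=\prod_{P\in\cB}(\ell\cdot P)$ vanishes on $\F_q^3$. By the product rule, its gradient takes the required values there. It remains to lower the degree.

Every form that vanishes on $\F_q^3$ lies in the ideal generated by the forms $\ell_i^q\ell_j-\ell_i\ell_j^q$. Indeed, two monomials of equal degree that define the same function are congruent modulo this ideal, and distinct monomial functions are linearly independent. We can therefore write
\[
 \rho=\sum_{i<j}(\ell_i^q\ell_j-\ell_i\ell_j^q)\,\rho_{ij},
\]
with forms $\rho_{ij}$ of degree $\delta-1$. Let $\mathbf e_1,\mathbf e_2,\mathbf e_3$ be the standard basis. On $\F_q^3$, the gradient of $\rho$ agrees with
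\[
 U=\sum_{i<j}\rho_{ij}\,(\ell_i\mathbf e_j-\ell_j\mathbf e_i).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:pencil}
Let $U$ be as in Lemma~\ref{lem:tangent}. If $U_2\,dU_1-U_1\,dU_2=0$, then $U_1$ and $U_2$ are linearly dependent over $\F_q$.
\end{lemma}

\begin{proof}
Suppose that they are independent. Then $U_1/U_2$ is a non-constant rational function with zero differential. Since $\F_q$ is perfect, it is a $p$th power. Extracting $p$th roots as often as possible, we can write
\[
 U_1=Ga^r,\qquad U_2=Gb^r,
\]
where $r\geq p$ is a power of $p$, the forms $a,b$ are coprime of the same degree $m\geq1$, the form $G$ has degree $\delta-mr$, and
\[
 \Omega=(\Omega_1,\Omega_2,\Omega_3)=b\,\nabla a-a\,\nabla b\neq0.
\]
Put $E=\Omega_1b^r-\Omega_2a^r$. We claim that the linear form $\ell\cdot P$ divides $GE$ whenever $P\in\cB$ and $(P_1,P_2)\neq(0,0)$.

For every $\ell\in\F_q^3$ with $\ell\cdot P=0$, the vector $U(\ell)$ is a multiple of $P$. As $\delta<q$, it follows that $\ell\cdot P$ divides
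\[
 P_2U_1-P_1U_2=Gc^r,
\]
where $c=\beta a-\alpha b$, with $\alpha^r=P_1$ and $\beta^r=P_2$. If $\ell\cdot P$ divides $G$, the claim holds. Otherwise $c=(\ell\cdot P)c'$ for a form $c'$, and $\nabla c\equiv c'P$ modulo $\ell\cdot P$. We have
\[
 \beta\,\Omega=b\,\nabla c-c\,\nabla b,\qquad
 \alpha\,\Omega=a\,\nabla c-c\,\nabla a,
\]
and $\alpha,\beta$ are not both zero. Hence $\Omega\equiv\kappa P$ for some polynomial $\kappa$. It follows that
\[
 E\equiv\kappa(P_1b^r-P_2a^r)=-\kappa c^r\equiv0\pmod{\ell\cdot P},
\]
which proves the claim.

So $GE$ is divisible by at least $q$ pairwise non-proportional linear forms. It is a form of degree $\delta+2m-1$, and this is less than $q$ because $2m\leq mr\leq\delta$. Therefore $E=0$.

Since $a$ and $b$ are coprime, $a^r$ divides $\Omega_1$ and $b^r$ divides $\Omega_2$. The forms $\Omega_i$ have degree $2m-1<mr$, so $\Omega_1=\Omega_2=0$. Euler's identity gives $\ell\cdot\Omega=0$, and hence $\Omega_3=0$ as well. This contradicts $\Omega\neq0$.
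\end{proof}

\section{Construction of an uncovered generator}\label{sec:generator}

Fix $B\in\cS$ and coordinates adapted to $B$. We first produce uncovered lines.

\begin{lemma}\label{lem:line}
Let $h=(x,u)$ be a hole, and let $x_1\in\F_q^n\setminus\langle x\rangle$ satisfy $\Delta_h(x_1)\neq0$. Put $u_1=g_h(x_1)$ and $h_1=(x_1,u_1)$. Then the line $\langle h,h_1\rangle$ is uncovered.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:values}, $h_1$ is a hole orthogonal to $h$, and $\Delta_{h_1}(x)\neq0$.

\medskip
\noindent\emph{Step 1: a blocking multiset.}
Put $W=\langle x,x_1\rangle$, let $W^0\subseteq\F_q^n$ be its annihilator for the dot product, and set
\[
 A=0\times W^0,\qquad C=(A+\langle h\rangle)^\perp.
\]
Then $A\subseteq B$ has dimension $n-2$, and $A^\perp=W\times\F_q^n$ contains $h$. Thus $A+\langle h\rangle\subseteq C$, and $Z=C/A$ has dimension three.

Up to a scalar, a hole in $A+\langle h\rangle$ has the form $(x,u')$ with $u-u'\in W^0$. Then $x_1\cdot(u-u')=0$, and $\Delta_h(x_1)\neq0$ forces $u'=u$. Hence
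\begin{equation}\label{eq:one-hole}
 w(A+\langle h\rangle)=1.
\end{equation}
Lemma~\ref{lem:count} now gives $w(C)=q+\delta$. As $A$ contains no holes, these $q+\delta$ points project to a multiset $\cB$ in the projective plane of $Z$.

A line of this plane has the form $Q/A$, where $Q\subseteq C$ has dimension $n$. Since $h\in Q^\perp$, Lemma~\ref{lem:count} gives $w(Q)=w(Q^\perp)\geq1$. So $\cB$ meets every line.

Identify $Z$ with $\F_q^3$ so that $h$ maps to $(0,0,1)$. Let $\pi:C\to\F_q^2$ be given by the first two coordinates; its kernel is $A+\langle h\rangle$. Take $U$ from Lemma~\ref{lem:tangent}, and put
\[
 \omega=U_2\,dU_1-U_1\,dU_2.
\]

\medskip
\noindent\emph{Step 2: for every point $P\notin\cB$, the restriction of $\omega$ to $P^*=\{\ell:\ell\cdot P=0\}$ is zero.}
Write $P=A'/A$. The subspace $A'$ is covered and has dimension $n-1$. It is totally isotropic because $A'\subseteq A^\perp$ and $\dim(A'/A)=1$. By Corollary~\ref{cor:count}, it lies in a covered generator $B'$. Since $h\notin B'$, we have $B'\cap C=A'$.

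For this step we use coordinates adapted to $B'$. Write $h=(x',u')$, and let $\Delta'$, $g'$ and $\Gamma'$ be the objects attached to $h$ in these coordinates. There is a two-dimensional subspace $W'$ containing $x'$ such that $A=0\times(W')^0$ and $A^\perp=W'\times\F_q^n$. By \eqref{eq:one-hole}, no linear factor of $\Delta'$ vanishes on all of $W'$. So $g'$ restricts to a rational map on $W'$. By \eqref{eq:orthogonal}, the restriction of $\Gamma'$ to $W'$ is a polynomial map into $C$.

The first coordinate induces a surjection $Z\to W'$ with kernel $P$. The lines through $P$ are thus the preimages of the points $\langle y\rangle$ of $W'$. We may represent them by vectors $\ell_y$, where $y\mapsto\ell_y$ is a linear isomorphism $W'\to P^*$. The elements of $\cB$ on $\ell_y$ correspond to the holes $(y,v)$ orthogonal to $h$. Lemmas~\ref{lem:values} and~\ref{lem:tangent} show that
\[
 (U_1,U_2)(\ell_y)\qquad\text{and}\qquad\pi\bigl(\Gamma'(y)\bigr)
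\]
are linearly dependent for every $y\in W'$. Their determinant is a form of degree $2\delta<q$ on $W'$, so it vanishes identically.

Consider the rational map $\gamma(y)=\pi(y,g'(y))$ on $W'$. It is not zero, because the elements of $\ker\pi$ have first coordinate in $\langle x'\rangle$. Hence
\[
 (U_1,U_2)(\ell_y)=f(y)\gamma(y)
\]
for a rational function $f$. By Lemma~\ref{lem:symmetric},
\[
 D_{x'}\gamma=\pi(x',u')=0.
\]
Since $\gamma$ is homogeneous of degree one in two variables, Euler's identity shows that its remaining partial derivative is proportional to $\gamma$. Therefore the restriction of $\omega$ to $P^*$ is
\[
 f^2(\gamma_2\,d\gamma_1-\gamma_1\,d\gamma_2)=0.
\]

\medskip
\noindent\emph{Step 3: $\omega=0$.}
Suppose that a line $\ell$ contains distinct points $P,P'\notin\cB$. By Step~2, the covector $\omega(\ell)$ vanishes on $P^*$ and on $(P')^*$. These subspaces span $\F_q^3$, so $\omega(\ell)=0$.

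At most one line has $q$ or more distinct points in $\cB$, since two such lines would give $2q-1\leq q+\delta$. The coefficients of $\omega$ are therefore non-zero on fewer than $q$ vectors of $\F_q^3$. They are forms of degree $2\delta-1<q$, so they vanish by \eqref{eq:SZ}.

\medskip
\noindent\emph{Step 4: conclusion.}
By Lemma~\ref{lem:pencil}, all values of $(U_1,U_2)$ lie in a single one-dimensional subspace $\Lambda$ of $\F_q^2$.

Return to the coordinates adapted to $B$, and let $0\neq y\in W$ satisfy $\Delta_h(y)\neq0$. By Lemma~\ref{lem:values}, the preimage of $\langle y\rangle$ under $Z\to W$ is tangent at the image of $(y,g_h(y))$. So $\pi(y,g_h(y))\in\Lambda$. Taking $y=x_1$ shows that $\Lambda=\langle\pi(h_1)\rangle$. It follows that all these holes $(y,g_h(y))$ lie in $A+\langle h,h_1\rangle$. This subspace is totally isotropic, so they are all orthogonal to $h_1$.

Lemma~\ref{lem:values}, applied to $h_1$, now gives $g_{h_1}(y)=g_h(y)$ whenever $0\neq y\in W$ and $\Delta_h(y)\Delta_{h_1}(y)\neq0$. If either denominator vanishes at $y$, so does its numerator. Hence
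\[
 \Delta_{h_1}N_h-\Delta_hN_{h_1}
\]
vanishes at every vector of $W$. Its entries are forms of degree $2\delta-1<q$, so its restriction to $W$ is zero. As $\Delta_h(x_1)$ and $\Delta_{h_1}(x)$ are non-zero, $g_h$ and $g_{h_1}$ restrict to the same rational map $g$ on $W$.

Applying Lemma~\ref{lem:symmetric} to both holes, we get $D_xg=u$ and $D_{x_1}g=u_1$. By Euler's identity,
\[
 g(\lambda x+\mu x_1)=\lambda u+\mu u_1.
\]
Thus a non-zero vector $\lambda h+\mu h_1$ is a hole whenever $\Delta_h(\lambda x+\mu x_1)\neq0$. This gives
\[
 w(\langle h,h_1\rangle)\geq(q+1)-(\delta-1)>\delta,
\]
and the line is uncovered by Corollary~\ref{cor:count}.
\end{proof}

It remains to pass from lines to a generator.

\begin{proof}[Proof of Proposition~\ref{prop:generator}]
Fix a hole $h=(x,u)$, and let $h_1=(x_1,u_1)$ be as in Lemma~\ref{lem:line}. By that lemma and Lemma~\ref{lem:count},
\[
\begin{aligned}
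 w(h^\perp)-w(\langle h,h_1\rangle^\perp)
 &=\delta\theta_{n-1}+q^{n-1}-\delta\theta_{n-2}-q^{n-2}(q+1)\\
 &=(\delta-1)q^{n-2}.
\end{aligned}
\]
Consider the form $f(Y)=[h_1,\Gamma_h(Y)]$ of degree $\delta$. If $f(y)\neq0$, then $\Gamma_h(y)$ is a hole in $h^\perp\setminus h_1^\perp$, and non-proportional vectors $y$ give non-proportional holes. So the number of such $y$ is at most
\[
 (\delta-1)q^{n-2}(q-1)<(q-\delta)q^{n-1}.
\]
By \eqref{eq:SZ}, we have $f=0$. In other words, $x_1\cdot g_h(Y)=Y\cdot u_1$.

Together with \eqref{eq:orthogonal}, this shows that $x_1\cdot g_h(Y)$ is a linear form for every $x_1\in\F_q^n$ with $\Delta_h(x_1)\neq0$. By \eqref{eq:SZ} there are more than $q^{n-1}$ such vectors, so they span $\F_q^n$. Hence $g_h(Y)=M_0Y$ for a matrix $M_0$ over $\F_q$. This matrix is symmetric by Lemma~\ref{lem:symmetric}, so its graph $L$ is a generator.

Let $0\neq y\in\F_q^n$. Choose $y'\notin\langle y\rangle$ with $\Delta_h(y')\neq0$. Then $\Delta_h$ vanishes at no more than $\delta-1$ points of $\langle y,y'\rangle$. By Lemma~\ref{lem:values}, the line
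\[
 E=\langle(y,M_0y),(y',M_0y')\rangle
\]
satisfies $w(E)\geq q+2-\delta>\delta$. Corollary~\ref{cor:count} shows that $(y,M_0y)$ is a hole. Thus $L$ is uncovered.
\end{proof}

\section*{Declaration on the use of artificial intelligence}

The arguments and the text were produced by an AI system. They have not been refereed or verified by machine.

\begin{thebibliography}{99}

\bibitem{BKLP}
J.~Bamberg, S.~Kelly, M.~Law and T.~Penttila,
\emph{Tight sets and $m$-ovoids of finite polar spaces},
J. Combin. Theory Ser. A \textbf{114} (2007), 1293--1314.

\bibitem{BM}
J.~Bamberg and S.~Mattheus,
\emph{There are no sharply transitive subsets of $\mathrm{SL}(2,q)$ for $q\geq13$},
arXiv:2608.17371 (2026).

\bibitem{BeM}
L.~Beukemann and K.~Metsch,
\emph{Small tight sets of hyperbolic quadrics},
Des. Codes Cryptogr. \textbf{68} (2013), 11--24.

\bibitem{Blokhuis}
A.~Blokhuis,
\emph{On the size of a blocking set in $\mathrm{PG}(2,p)$},
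Combinatorica \textbf{14} (1994), 111--114.

\bibitem{BDS}
M.~R. Brown, J.~De Beule and L.~Storme,
\emph{Maximal partial spreads of $T_2(\mathcal O)$ and $T_3(\mathcal O)$},
European J. Combin. \textbf{24} (2003), 73--84.

\bibitem{Bruen}
A.~A. Bruen,
\emph{Blocking sets in finite projective planes},
SIAM J. Appl. Math. \textbf{21} (1971), 380--392.

\bibitem{CCKS}
A.~R. Calderbank, P.~J. Cameron, W.~M. Kantor and J.~J. Seidel,
\emph{$\mathbb Z_4$-Kerdock codes, orthogonal spreads, and extremal Euclidean line-sets},
Proc. London Math. Soc. (3) \textbf{75} (1997), 436--480.

\bibitem{DG}
J.~De Beule and A.~G\'acs,
\emph{Complete arcs on the parabolic quadric $Q(4,q)$},
Finite Fields Appl. \textbf{14} (2008), 14--21.

\bibitem{GS1}
P.~Govaerts and L.~Storme,
\emph{On a particular class of minihypers and its applications. I. The result for general $q$},
Des. Codes Cryptogr. \textbf{28} (2003), 51--63.

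\bibitem{GS2}
P.~Govaerts and L.~Storme,
\emph{On a particular class of minihypers and its applications. II. Improvements for $q$ square},
J. Combin. Theory Ser. A \textbf{97} (2002), 369--393.

\bibitem{GSV}
P.~Govaerts, L.~Storme and H.~Van Maldeghem,
\emph{On a particular class of minihypers and its applications. III. Applications},
European J. Combin. \textbf{23} (2002), 659--672.

\bibitem{Szonyi1996}
T.~Sz\H onyi,
\emph{On the number of directions determined by a set of points in an affine Galois plane},
J. Combin. Theory Ser. A \textbf{74} (1996), 141--146.

\bibitem{Szonyi1997}
T.~Sz\H onyi,
\emph{Blocking sets in Desarguesian affine and projective planes},
Finite Fields Appl. \textbf{3} (1997), 187--202.

\end{thebibliography}

\end{document}
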